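\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Convex surfaces of constant Gauss curvature through a given set: global exactness results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a compact set $E\subset\R^3$ and $k>0$, we count the convex bodies $K$ such that
\[
\begin{cases}
E\subset K,\quad \Ha(E\cap\inte K)=0,\\
\partial K\setminus E\ \mbox{is smooth, with Gauss curvature }k.
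\end{cases}
\leqno{(P_k)}
\]
Apart from balls there are at most two, and they are nested. When $E$ is finite and not collinear we find their exact number for every $k$. It follows that at most two peaked spheres of curvature $k$ have the same singular points, and that two do occur. It also follows that a convex plane curve, with no regularity assumed, spans at most two convex surfaces of curvature $k$ on each side of its plane.
\end{abstract}

\section{Introduction}

The subject of this paper is the problem
\[
\begin{cases}
E\subset K,\quad \Ha(E\cap\inte K)=0,\\
\partial K\setminus E\ \mbox{is smooth, with Gauss curvature }k.
\end{cases}
\leqno{(P_k)}
\]
The data are a nonempty compact set $E\subset\R^3$ and a number $k>0$, and $\Ha$ denotes area. A \textit{solution} is a convex body $K$, that is, a compact convex set with interior, having these properties. We call it \textit{nontrivial} if it is not a ball. We write $h_K$ for the support function of $K$ on $\Sp$, and $\Pi:=\conv E$.

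One convention is in force throughout:
\[
\begin{array}{l}
\mbox{if $E$ is planar and has positive area, only bodies lying}\\
\mbox{on one fixed side of its plane are considered.}
\end{array}
\leqno{({\bf A.0})}
\]
For the existence results we shall also require that
\[
E\mbox{ is finite and is not contained in a line.}
\leqno{({\bf A.1})}
\]

Two known problems are special cases of $(P_k)$. The first concerns \textit{peaked spheres}. These are closed convex surfaces that are smooth, with constant curvature $k$, outside a finite nonempty set of singular points. G\'alvez, Hauswirth and Mira \cite{GHM} classified them intrinsically, through spherical metrics with cone points. That classification does not locate the singular points in space. Two extrinsic questions therefore remain: which finite sets are singular sets, and does the singular set determine the surface? We know of no answer to either for three or more points.

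The second is the Plateau problem for Gauss curvature. Its existence theory is due to Caffarelli, Nirenberg and Spruck \cite{CNS}, Hoffman, Rosenberg and Spruck \cite{HRS}, Guan and Spruck \cite{GS93,GS02} and Trudinger and Wang \cite{TW}. Uniqueness holds among convex graphs over a given domain, but fails in general, already for a circle. For minimal surfaces, Meeks and White \cite{MW} proved that two smooth convex curves in parallel planes bound at most two annuli. We are not aware of a comparable bound for Gauss curvature.

Our approach comes from the work of Kaufmann, Ramos Quoirin and Umezu \cite{KRQU} on a sublinear Robin problem. They obtain exactly two positive solutions from two facts. Below the second Steklov eigenvalue, only the principal eigenvalue of the linearization can vanish. Moreover, the solution curve turns in the same direction wherever it does vanish.

For $(P_k)$, the linearization in Gauss map coordinates is Hilbert's operator from the Brunn--Minkowski theory. Its second eigenvalue, which belongs to the translations, lies exactly at the critical level for every body. Since $E$ is arbitrary, there is no smooth solution curve to follow, so we use both facts in finite difference form. The first one gives:

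\begin{theorem}\label{t1}
Assume $(A.0)$. Let $K_1\neq K_2$ be solutions of $(P_k)$, not both balls. Then the set $\{h_{K_1}\neq h_{K_2}\}$ is connected. In particular, one of the two bodies contains the other.
\end{theorem}

The second one excludes chains of length three, and leads to the main result.

\begin{theorem}\label{t2}
Assume $(A.0)$. Among any three distinct solutions of $(P_k)$, at least two are balls. In particular, $(P_k)$ has at most two nontrivial solutions.
\end{theorem}

For finite sets the count can be made exact. Let $R$ be the radius of the smallest ball containing $E$.

\begin{theorem}\label{t3}
Assume $(A.1)$. There is $k^*\in(R^{-2},\infty)$ such that $(P_k)$ has:
\begin{enumerate}
\item exactly one nontrivial solution if $0<k\leq R^{-2}$ or $k=k^*$;
\item exactly two nontrivial solutions if $R^{-2}<k<k^*$;
\item no solution if $k>k^*$.
\end{enumerate}
The nontrivial solutions form a single continuous curve, parametrized by mean width, which runs from $\Pi$ to the smallest ball containing $E$. Along it, $k$ first increases strictly and then decreases strictly.
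\end{theorem}

A solution need not be singular at every point of $E$. Taking this into account, we answer the two questions above.

\begin{theorem}\label{t4}
Assume $(A.1)$, and let $m(k)$ be the number of peaked spheres of curvature $k$ whose singular set is exactly $E$. Then:
\begin{enumerate}
\item $m(k)\leq2$ for all $k$, and $m(k)\leq1$ for $k\leq R^{-2}$.
\item If some point of $E$ is not a vertex of $\Pi$, then $m\equiv0$. Otherwise there is $k^\#\in(0,k^*]$ such that $m(k)\geq1$ for $k<k^\#$ and $m(k)=0$ for $k>k^\#$.
\item If the symmetry group of $E$ acts transitively on $E$, then $m(k)$ is the number of nontrivial solutions in Theorem \ref{t3}. In particular, $m(k)=2$ for $R^{-2}<k<k^*$.
\end{enumerate}
\end{theorem}

Thus already the three vertices of a suitable equilateral triangle are the singular set of two noncongruent peaked spheres of curvature $1$.

\begin{rem}\strut
\begin{enumerate}
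\item Ordering solutions by means of a second eigenvalue is a familiar step in Ambrosetti--Prodi problems, see \cite{Be}. Differential inequalities for the radius of a touching ball, as in Proposition \ref{super}, go back to Andrews \cite{An} and Brendle \cite{Br}. The variational method of Section \ref{s4} is Aleksandrov's.
\item The proof of Theorem \ref{t2} uses that the surface has dimension two. We make no claim in higher dimensions.
\end{enumerate}
\end{rem}

Section \ref{s2} illustrates the hypotheses. Section \ref{s3} contains the proofs of Theorems \ref{t1} and \ref{t2}, and Section \ref{s4} that of Theorem \ref{t3}. In Section \ref{s5} we follow the smaller solution as $k\to0^+$ and deduce Theorem \ref{t4}. Section \ref{s6} treats the Plateau problem. The classical facts (F1)--(F6) used in the proofs are stated in the Appendix.

\section{Examples}\label{s2}

\subsection{On the condition $(A.0)$}

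Let $E$ be a closed flat disc of radius $\rho$, and let $k<\rho^{-2}$. On each side of its plane, two spherical caps of radius $k^{-1/2}$ have base $E$. So the bound in Theorem \ref{t2} is attained, and without $(A.0)$ there would be four solutions.

\subsection{On the condition $(A.1)$}

If $E$ is finite and $k<R^{-2}$, infinitely many balls solve $(P_k)$. This is why balls are set aside.

Now let $k=1$, and let $E$ consist of two points at distance $d$. By Theorem \ref{t2}, a nontrivial solution is invariant under rotations about the line through $E$. It is therefore one of the classical spindles, whose parallels have radius $b\cos s$ in terms of arc length $s$ along a meridian, with $0<b<1$. Such a spindle has length
\[
2\int_0^{\pi/2}\sqrt{1-b^2\sin^2s}\,ds\in(2,\pi).
\]
Hence there is no nontrivial solution for $d\leq2$, and Theorem \ref{t3}(i) fails for collinear sets.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

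We denote by $\mu$ the area measure of $\Sp$, and by $S_K$ the surface area measure of $K$. For a solution $K$ we set
\[
\Sigma_K:=\partial K\setminus E,\qquad G_K:=\{\xi\in\Sp:h_K(\xi)>h_\Pi(\xi)\}.
\]
For a solution called $K_i$, we abbreviate these objects to $h_i$, $S_i$, $\Sigma_i$, $G_i$.

\subsection{Proof of Theorem \ref{t1}}

\begin{prop}\label{struct}
Assume $(A.0)$ and let $K$ solve $(P_k)$.
\begin{enumerate}
\item Each point of $\Sigma_K$ is the only point of $K$ on its tangent plane. The Gauss map is a diffeomorphism from $\Sigma_K$ onto $G_K$.
\item There is a map $n$, independent of $K$, such that for $\Ha$-a.e.\ $y\in E$ the only outer unit normal of $K$ at $y$ is $n(y)$.
\item Let $\sigma$ be the image of $\Ha|_E$ under $n$. Then $\sigma(G_K)=0$ and
\begin{equation}\label{SK}
S_K=\sigma+k^{-1}\mu|_{G_K}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) The first assertion holds because $K$ is convex and the curvature is positive. Consequently, the face of $K$ with normal $\xi$ is a point of $\Sigma_K$ if and only if it misses $E$, that is, if and only if $\xi\in G_K$.

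(ii) We may suppose $\Ha(E)>0$. Almost every $y\in E$ lies on $\partial K$, and an outer normal of $K$ at $y$ is also an outer normal of $\Pi$. If $\dim\Pi=3$, the latter is unique at almost every point of $\partial\Pi$. If $\dim\Pi=2$, almost every $y$ lies in the relative interior of $\Pi$, where $(A.0)$ determines the normal.

(iii) This follows from (i), (ii) and $h_K(n(y))=y\cdot n(y)\leq h_\Pi(n(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By scaling we take $k=1$. Put $z:=h_1-h_2$ and $L:=K_1+K_2$. On differences of support functions, consider the symmetric form
\[
q(f,g):=V(f,g,h_L)=\frac13\int f\,dS(g,h_L).
\]
By bilinearity and \eqref{SK},
\begin{equation}\label{sec}
S(z,h_L)=S_1-S_2=\mu|_{G_1}-\mu|_{G_2}.
\end{equation}
Since $h_i\geq h_\Pi$, we also have
\begin{equation}\label{incl}
G_1\setminus G_2\subset\{z>0\}\subset G_1,\qquad G_2\setminus G_1\subset\{z<0\}\subset G_2.
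\end{equation}

For a component $U$ of $\{z\neq0\}$, let $f_U:=|z|\mathbf 1_U$. Suppose that $z>0$ on $U$, the other case being symmetric. The homogeneous extension of $h_2+f_U$ is continuous. It has a local affine support at every point, given by $h_1$ in the cone over $U$ and by $h_2$ elsewhere. It is therefore convex, and $f_U$ is a difference of support functions.

By the locality in (F1), together with \eqref{sec} and \eqref{incl},
\begin{equation}\label{qU}
q(f_U,f_U)=\frac13\int_{U\cap(G_1\triangle G_2)}|z|\,d\mu\geq0,\qquad q(f_U,f_{U'})=0\quad\mbox{for }U'\neq U.
\end{equation}
Moreover $q(f_U,h_L)>0$, since $S_L\geq S_1+S_2\geq\mu$ on $U$.

Suppose that there are at least two components. Given distinct components $U$ and $U'$, choose $\beta>0$ such that $f:=f_U-\beta f_{U'}$ satisfies $q(f,h_L)=0$. The spectral gap (F3) gives
\[
q(f_U,f_U)+\beta^2q(f_{U'},f_{U'})=q(f,f)\leq0.
\]
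So the integral in \eqref{qU} vanishes for every $U$, and \eqref{incl} yields $\mu(G_1\triangle G_2)=0$. Hence $S_1=S_2$, and by (F2) we have $K_2=K_1+a$ for some $a\neq0$.

Now $z$ vanishes only on the great circle $a^\perp$. By \eqref{incl}, $G_1$ and $G_2$ have full measure and $\sigma$ is carried by $a^\perp$. Let $T$ be the set of points of $\partial K_1$ having an outer normal in $a^\perp$. Then $\Ha(T\cap\Sigma_1)=0$, and almost every point of $E$ lies in $T$. Thus $T=E$ up to a null set. For the same reason, $T+a=E$ up to a null set.

A nonzero measure with compact support is not invariant under a translation, so $\Ha(E)=0$. Then $S_1=S_2=\mu$ and both bodies are balls, contrary to the hypothesis.

Therefore $\{z\neq0\}$ is connected, and $z$ does not change sign.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

We keep $k=1$. On $\Sigma_2$ let $\nu$ be the outer normal, $A=d\nu>0$ the shape operator, and $H=\tr A$. Since $\det A=1$ and the surface is two-dimensional, $A^{-1}=HI-A$. In particular $\tr A^{-1}=H$, and $A^{-1}$ is divergence free by the Codazzi equations. The linearized operator is
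\[
\cL f:=\operatorname{div}(A^{-1}\nabla f)+Hf=\tr\big(A^{-1}(\nabla^2f+fI)\big).
\]
We show that a smaller solution produces a subsolution of $\cL$, and a larger one a strict supersolution. We shall use twice the inequality
\begin{equation}\label{amgm}
\tr(XY)\geq2\sqrt{\det X\det Y},
\end{equation}
valid for nonnegative symmetric $2\times2$ matrices.

\begin{prop}\label{sub}
Assume $(A.0)$, and let $K_1\subset K_2$ solve $(P_1)$. Then $r:=\operatorname{dist}(\cdot,K_1)$ is locally $C^{1,1}$ on $\Sigma_2\setminus K_1$, and $\cL r\geq0$ almost everywhere there.
\end{prop}

\begin{proof}
Let $\pi$ be the nearest point map onto $K_1$, which is Lipschitz. Outside $K_1$, the gradient of $r$ is the locally Lipschitz unit field $N=(x-\pi(x))/r$. At $x\in\Sigma_2\setminus K_1$ we have $c:=N\cdot\nu>0$, by Proposition \ref{struct}(i). So the orthogonal projection $Q:T_x\Sigma_2\to N^\perp$ is invertible, with $|\det Q|=c$.

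For a.e.\ $x$, define $B$ on $N^\perp$ by $dN=BQ$, all derivatives being taken along $\Sigma_2$. Then
\[
\nabla^2r=Q^TBQ-cA,\qquad d\pi=(I-rB)Q.
\]
The map $B$ is symmetric, and it is nonnegative because $r$ is convex in $\R^3$. We claim that
\begin{equation}\label{detB}
\det(B+rI)\geq1\quad\mbox{a.e.}
\end{equation}
There are two cases.

(I) Suppose $\pi(x)\in\Sigma_1$. Let $A_1$ be the shape operator at $\pi(x)$, and $D:=1+r\tr A_1+r^2$. Then $B=A_1(I+rA_1)^{-1}$, so $\det B=1/D$ and $\tr B=(\tr A_1+2r)/D$. Hence
\[
\det(B+rI)=1+r^2+r^2/D>1.
\]

(II) Let $X$ be the set of $x\in\Sigma_2\setminus K_1$ with $\pi(x)\in E$. At a.e.\ $y\in E$, the bodies $K_1$ and $K_2$ have the same unique outer normal, so no point of $K_2\setminus K_1$ projects to $y$. Thus $\Ha(\pi(X))=0$, and by the area formula $d\pi$ is singular a.e.\ on $X$. At such points $1/r$ is an eigenvalue of $B$, and
\[
\det(B+rI)\geq(1/r+r)\,r>1.
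\]

This proves \eqref{detB}. Since $I\geq Q^TQ$, we conclude from \eqref{amgm} that
\[
\cL r\geq\tr\big(A^{-1}Q^T(B+rI)Q\big)-2c\geq2c\sqrt{\det(B+rI)}-2c\geq0.\qedhere
\]
\end{proof}

\begin{prop}\label{super}
Let $K_2\subset K_3$ solve $(P_1)$. For $x\in\Sigma_2\cap\inte K_3$, let $\varrho(x)$ be the largest $s$ such that the ball with centre $x+s\nu(x)$ and radius $s$ lies in $K_3$. Then $\varrho$ is positive, bounded and locally semiconcave, and
\[
\cL\varrho\leq-\varrho^2\quad\mbox{in the sense of distributions.}
\]
\end{prop}

\begin{proof}
In terms of support functions,
\[
\varrho(x)=\min_{\xi\neq-\nu(x)}\frac{h_3(\xi)-x\cdot\xi}{1+\nu(x)\cdot\xi}.
\]
Locally in $x$, the numerator is bounded away from zero, so the minimum may be restricted to those $\xi$ for which the denominator is bounded away from zero. Thus $\varrho$ is locally a minimum of functions bounded in $C^2$, and it is locally semiconcave. The singular part of its Hessian is nonpositive. It is therefore enough to prove the inequality at a point $x$ where $\varrho$ has a second order expansion.

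Put $m:=x+\varrho\nu$, viewed as a map on $\Sigma_2\cap\inte K_3$. Let $N$ be a minimizing $\xi$ at $x$, and let $c:=N\cdot\nu\in(-1,1]$. The point $y=m+\varrho N$ lies on $\partial K_3$ and has normal $N$. Since $(y-x)\cdot\nu=\varrho(1+c)>0$, it is not in $K_2$, and so not in $E$. Hence $y\in\Sigma_3$ and $h_3$ is smooth near $N$. Denote by $A_3$ the shape operator at $y$.

The function
\[
F(x',\xi):=h_3(\xi)-m(x')\cdot\xi-\varrho(x')
\]
is nonnegative and vanishes at $(x,N)$. We use the first and second order conditions at this minimum.

\smallskip
\textit{First order.} We have $dm=(I+\varrho A)+\nu\,d\varrho$ and $N\cdot dm=-d\varrho$. If $N^\top$ is the tangential part of $N$, this reads
\[
(1+c)\nabla\varrho=-(I+\varrho A)N^\top.
\]
As $A\leq HI$ and $|N^\top|^2=1-c^2$, it follows that
\begin{equation}\label{first}
-N\cdot\nabla\varrho\leq(1-c)(1+\varrho H).
\end{equation}
Let $Q$ be the orthogonal projection onto $N^\perp$. For a tangent vector $v$,
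\[
|Q\,dm(v)|^2=|dm(v)|^2-d\varrho(v)^2=|(I+\varrho A)v|^2.
\]
So $Q\,dm=O(I+\varrho A)$ for some isometry $O:T_x\Sigma_2\to N^\perp$.

\smallskip
\textit{Second order.} At $(x,N)$ we have $F_{\xi\xi}=A_3^{-1}-\varrho I$, and the mixed derivative is $-Q\,dm$, which is invertible. The Hessian of $F$ is nonnegative, so $F_{\xi\xi}$ is positive definite. Writing $T$ for its inverse, we get
\[
F_{xx}\geq(I+\varrho A)\,O^TTO\,(I+\varrho A).
\]
Let $b$ and $1/b$ be the eigenvalues of $A_3^{-1}$. Both exceed $\varrho$, so $\varrho<1$. The matrix $W:=(1-\varrho^2)T-\varrho I$ has eigenvalues
\[
\frac{1-\varrho b}{b-\varrho}\qquad\mbox{and}\qquad\frac{b-\varrho}{1-\varrho b}.
\]
Thus $W>0$, $\det W=1$ and $T\geq\varrho I+W$.

The matrix $M:=(I+\varrho A)^2A^{-1}$ satisfies $\tr M\geq H$ and $\sqrt{\det M}=1+\varrho H+\varrho^2$. By \eqref{amgm},
\begin{equation}\label{lower}
\tr(A^{-1}F_{xx})\geq\tr(O^TTOM)\geq2+3\varrho H+2\varrho^2.
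\end{equation}

To compute the left-hand side, put $\mathcal D:=\tr(A^{-1}\nabla^2)$. The Gauss formula gives $\mathcal Dx=-2\nu$. The Codazzi equations and $\det A=1$ give $\mathcal D\nu=-H\nu$. Hence
\[
\mathcal Dm=(\mathcal D\varrho-2-\varrho H)\nu+2\nabla\varrho.
\]
Using \eqref{first}, we find
\begin{align*}
\tr(A^{-1}F_{xx})&=-(1+c)\mathcal D\varrho+c(2+\varrho H)-2N\cdot\nabla\varrho\\
&\leq-(1+c)\mathcal D\varrho+2+(2-c)\varrho H.
\end{align*}
Comparison with \eqref{lower} yields $(1+c)(\mathcal D\varrho+H\varrho)\leq-2\varrho^2$. Since $0<1+c\leq2$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that there are three distinct solutions, of which at most one is a ball. By Theorem \ref{t1} we may label them so that $K_1\subset K_2\subset K_3$. The same theorem shows that
\[
\{h_3>h_1\}=\{h_3>h_2\}\cup\{h_2>h_1\}
\]
is connected. The two open sets on the right are nonempty, so they have a common point $\xi$.

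Then $\xi\in G_2$, and the point $x_0\in\Sigma_2$ with normal $\xi$ is not in $K_1$. It lies in $\inte K_3$, since otherwise $\Sigma_2$ and $\Sigma_3$ would be tangent at $x_0$, and $h_2(\xi)=h_3(\xi)$.

Let $\Sigma'$ be the component of $\Sigma_2$ containing $x_0$. Near a point of $\Sigma_2\cap\partial K_3$, the surfaces $\Sigma_2$ and $\Sigma_3$ are ordered, touching graphs that solve the same elliptic equation. By the strong maximum principle they coincide there. So $\Sigma_2\cap\partial K_3$ is open and closed in $\Sigma_2$, and $\Sigma'\subset\inte K_3$.

Take $r$ and $\varrho$ as in Propositions \ref{sub} and \ref{super}. For $\varepsilon>0$, the Lipschitz function $r_\varepsilon:=(r-\varepsilon)^+$ has compact support in $\Sigma'$, because $r=0$ on $E$. By Kato's inequality, $\cL r_\varepsilon\geq-\varepsilon H$ in distributions. We test this with $\varrho$, and the inequality for $\varrho$ with $r_\varepsilon$, to get
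\[
\int_{\Sigma'}\varrho^2r_\varepsilon\leq\int_{\Sigma'}\big(A^{-1}\nabla\varrho\cdot\nabla r_\varepsilon-H\varrho\,r_\varepsilon\big)\leq\varepsilon\int_{\Sigma'}H\varrho.
\]
The last integral is finite. Indeed, $\varrho$ is bounded and
\[
\int_{\Sigma_2}H=\int_{G_2}\tr A^{-1}\,d\mu\leq2S(h_2,1)(\Sp).
\]
Letting $\varepsilon\to0$, we obtain $\int_{\Sigma'}\varrho^2r=0$. This contradicts $\varrho(x_0)>0$ and $r(x_0)>0$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

In this section $(A.1)$ holds, so $\sigma=0$. Let $w(K):=\int h_K\,d\mu$, which is $2\pi$ times the mean width. Put $\tau_0:=w(\Pi)$ and $\tau_1:=4\pi R$, so that $\tau_0<\tau_1$. For $\tau>\tau_0$ define
\begin{equation}\label{max}
v(\tau):=\max\{V(K):K\mbox{ compact and convex},\ E\subset K,\ w(K)\leq\tau\},
\end{equation}
where $V$ is the volume. The maximum exists by Blaschke's selection theorem. It is positive, and maximizers satisfy $w(K)=\tau$. By the Brunn--Minkowski inequality $v^{1/3}$ is concave, so $v$ is continuous.

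\begin{prop}\label{var}
A convex body $K$ solves $(P_k)$ for some $k>0$ if and only if it is a maximizer in \eqref{max} for some $\tau>\tau_0$. For $\tau\in(\tau_0,\tau_1]$ the maximizer $K_\tau$ is unique. The nontrivial solutions are exactly the bodies $K_\tau$ with $\tau_0<\tau<\tau_1$.
\end{prop}

\begin{proof}
Let $K$ be a maximizer. The set $G:=\{h_K>h_\Pi\}$ is nonempty because $\tau>\tau_0$. Let $f$ be continuous, nonnegative near $\Sp\setminus G$, and such that $\int f\,d\mu=0$. For small $\varepsilon>0$ we have $h_K+\varepsilon f\geq h_\Pi$, so the Wulff shape of $h_K+\varepsilon f$ is admissible in \eqref{max}. By (F4), $\int f\,dS_K\leq0$.

Fix $f_0\in C_c(G)$ with $\int f_0\,d\mu=1$, and put $t:=\int f_0\,dS_K$. We apply the last inequality to $f=g-(\int g\,d\mu)f_0$, first with $g\geq0$ and then with $\pm g\in C_c(G)$. This gives
\[
S_K\leq t\mu\ \mbox{ on }\Sp,\qquad S_K=t\mu\ \mbox{ on }G.
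\]
In particular $t>0$. By (F5), $K$ is strictly convex, and the boundary points with normals in $G$ form a smooth surface of curvature $1/t$. A face with normal outside $G$ meets $E$ and is a single point. So $K$ solves $(P_{1/t})$.

Conversely, let $K$ solve $(P_{1/t})$, and let $K'\supset E$ be a convex body. Outside $G_K$ we have $h_{K'}\geq h_K$. By (F2) and \eqref{SK},
\begin{equation}\label{tang}
3V(K)^{2/3}\big(V(K')^{1/3}-V(K)^{1/3}\big)\leq\int(h_{K'}-h_K)\,dS_K\leq t\,\big(w(K')-w(K)\big).
\end{equation}
Hence $K$ is a maximizer for $\tau=w(K)$, and $\tau>\tau_0$ because $G_K\neq\emptyset$.

If $K'$ is another maximizer for this $\tau$, equality holds in \eqref{tang}, so $K'$ is a translate of $K$ by (F2). It then solves the same problem $(P_{1/t})$. By Theorem \ref{t1}, either $K'=K$ or both are balls.

For $\tau<\tau_1$, no ball is admissible. For $\tau\geq\tau_1$, some ball of radius $\tau/4\pi$ is a solution, so all maximizers are balls. For $\tau=\tau_1$ there is only one such ball.
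\end{proof}

Let $k(\tau)=1/t(\tau)$ be the curvature of $K_\tau$.

\begin{prop}\label{curve}
The maps $\tau\mapsto K_\tau$ and $\tau\mapsto k(\tau)$ are continuous on $(\tau_0,\tau_1]$, and $k(\tau_1)=R^{-2}$. Moreover:
\begin{enumerate}
\item $K_\tau\to\Pi$ and $k(\tau)\to0$ as $\tau\to\tau_0$;
\item $k(\tau)>R^{-2}$ for some $\tau\in(\tau_0,\tau_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Limits of maximizers are maximizers, so $K_\tau$ is continuous by uniqueness. With $f_0$ as above, the formula $t=\int f_0\,dS_K$ stays valid for nearby values of $\tau$. Hence $t$ is continuous by (F1).

(i) A limit of $K_\tau$ as $\tau\to\tau_0$ contains $\Pi$ and has the same mean width, so it equals $\Pi$. Since $\dim\Pi\geq2$, the measure $S_\Pi$ has an atom. It is the weak limit of the measures $S_{K_\tau}\leq t(\tau)\mu$, which forces $t(\tau)\to\infty$.

(ii) By \eqref{tang}, $t/(3v^{2/3})$ is a supergradient of $v^{1/3}$. It is continuous, so $v'=t$ on $(\tau_0,\tau_1)$. We normalize so that $K_{\tau_1}$ is the unit ball centred at the origin. If (ii) were false, then $t\geq1$, and
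\begin{equation}\label{false}
v(\tau)\leq v(\tau_1)+\tau-\tau_1\qquad\mbox{for }\tau_0<\tau<\tau_1.
\end{equation}

Points of $\Sp$ have zero capacity. So there is a smooth function $g$, vanishing near the finite set $E\cap\Sp$, and as close to $-1$ in $H^1(\Sp)$ as we wish. We may thus require
\[
\int g\,d\mu<0,\qquad I:=\int\Big(g^2-\frac12|\nabla g|^2\Big)d\mu>0.
\]
We have $h_\Pi\leq1$, with equality only on $E\cap\Sp$. Hence, for small $\varepsilon>0$, the function $1+\varepsilon g$ is the support function of a body containing $E$. For this body
\[
w=\tau_1+\varepsilon\int g\,d\mu,\qquad V=v(\tau_1)+\varepsilon\int g\,d\mu+\varepsilon^2I+O(\varepsilon^3).
\]
This contradicts \eqref{false}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{curve}, $k(\tau)$ attains its maximum $k^*>R^{-2}$ at some $\tau^*\in(\tau_0,\tau_1)$. By Theorem \ref{t2}, it takes each value at most twice on $(\tau_0,\tau_1)$.

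A continuous function with this property is not constant on any interval. It has no interior local minimum either. Indeed, since $k(\tau)\to0$ as $\tau\to\tau_0$, the values slightly above such a minimum would be taken three times.

So $k(\tau)$ increases strictly from $0$ to $k^*$ on $(\tau_0,\tau^*]$, and decreases strictly to $R^{-2}$ on $[\tau^*,\tau_1]$. Balls solve $(P_k)$ only for $k\leq R^{-2}$. Proposition \ref{var} now gives all the assertions.
\end{proof}

\section{The smaller solution as $k\to0^+$}\label{s5}

We still assume $(A.1)$. For $0<k\leq k^*$, let $K^-_k$ be the solution $K_\tau$ with $\tau\leq\tau^*$ and $k(\tau)=k$.

\begin{prop}\label{mini}
If $K'$ solves $(P_{k'})$ and $0<k<k'$, then $K_k^-\subset K'$.
\end{prop}

\begin{proof}
Dilate $K'$ about an interior point by a factor slightly larger than $1$. This gives a body $K''$ with $\Pi\subset\inte K''$ and $S_{K''}\leq t''\mu$, where $t''<1/k$.

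Let $\tau$ increase from $\tau_0$ to $w(K^-_k)$, so that $t(\tau)\geq1/k$. At first $K_\tau\subset\inte K''$. At a first contact, $h_{K''}$ would touch $h_{K_\tau}$ from above at a point where $h_{K_\tau}>h_\Pi$. By (F6) this would give $t(\tau)\leq t''$, which is false. Thus $K_k^-\subset K''$, and we let the factor tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
A peaked sphere with singular set $E$ bounds a nontrivial solution of $(P_k)$. So (i) follows from Theorem \ref{t3}.

For the rest, let $K$ be a solution. It is strictly convex, so $\Sp\setminus G_K$ is the disjoint union of the compact sets $N_p$ of outer normals at the points $p\in E\cap\partial K$. If $\mu(N_p)=0$, then $S_K=k^{-1}\mu$ near $N_p$, and $\partial K$ is smooth near $p$ by (F5). Hence $p$ is a singular point if and only if $p\in\partial K$ and $\mu(N_p)>0$.

(ii) By strict convexity, every point of $E\cap\partial K$ is a vertex of $\Pi$. This proves the first statement.

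Suppose now that all points of $E$ are vertices, and let $p\in E$. Choose a compact set $C\subset\Sp$ of positive measure in the interior of the normal cone of $\Pi$ at $p$. As $k\to0$ we have $K_k^-\to\Pi$, so the boundary points of $K_k^-$ with normals in $C$ tend to $p$ uniformly.

If $p$ is not singular for $K_k^-$ and $k$ is small, almost every normal in $C$ therefore lies in $G_{K_k^-}$. The surface area of $K_k^-$ is then at least $\mu(C)/k$. Since this area stays bounded, $p$ is singular for all small $k$.

Finally, let $K'$ solve $(P_{k'})$ with singular set $E$, and let $k<k'$. By Proposition \ref{mini}, $E\subset K^-_k\subset K'$. So the normals of $K'$ at a point of $E$ are also normals of $K_k^-$ there, and $K_k^-$ has singular set $E$. Hence $\{k:m(k)\geq1\}$ is an interval with left endpoint $0$, and we take $k^\#$ to be its supremum.

(iii) By uniqueness, each $K_\tau$ is invariant under the symmetries of $E$. For $\tau<\tau_1$ its singular set is nonempty, since otherwise $S_{K_\tau}=t\mu$ and $K_\tau$ would be a ball. By transitivity, the singular set is $E$.
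\end{proof}

\section{The Plateau problem}\label{s6}

Let $\Gamma\subset\R^3$ be compact. By a \textit{convex $k$-surface spanning} $\Gamma$ we mean a smooth connected surface $\Sigma$ of curvature $k$ which is a relatively open subset of the boundary of $\conv\overline\Sigma$, with relative boundary $\Gamma$. No regularity is required of $\Gamma$, or of $\Sigma$ near $\Gamma$.

\begin{theorem}\label{t5}
For every $k>0$, the number of convex $k$-surfaces spanning $\Gamma$ is:
\begin{enumerate}
\item at most two on each side of the plane, if $\Gamma$ is a convex plane Jordan curve;
\item at most two, if $\Gamma$ consists of two convex Jordan curves in distinct parallel planes;
\item at most four, if $\Gamma$ is a nonplanar Jordan curve.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K:=\conv\overline\Sigma$ and $E:=\partial K\setminus\Sigma$, so that $K$ solves $(P_k)$. A face of $K$ through a point of $E$ contains no point of $\Sigma$, because each point of $\Sigma$ is itself a face. The extreme points of such a face therefore lie in $\Gamma$, and so $E\subset\conv\Gamma$.

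The surface $\Sigma$ is a component of $\partial K\setminus\Gamma$. By the Jordan--Schoenflies theorem, $E$ is a closed disc bounded by $\Gamma$ in cases (i) and (iii). In case (ii) it is a pair of disjoint discs, each bounded by one of the curves. These discs lie in the boundary of $\conv\Gamma$.

It follows that $E$ is the flat disc in case (i), and the union of the two flat discs in case (ii). In case (iii) it is one of the two discs into which $\Gamma$ divides the boundary of $\conv\Gamma$. The points of $E\setminus\Gamma$ are not extreme points of $K$, so $K$ is not a ball. Theorem \ref{t2} applies to each possible $E$.
\end{proof}

The circle shows that (i) is sharp. Theorem \ref{t5} is only an upper bound: we do not assert that a second surface exists for a general curve.

\appendix
\section{Facts on convex bodies and the Monge--Amp\`ere equation}

All sets here are compact convex subsets of $\R^3$. For (F1)--(F4) see \cite[Chapters 4, 5, 7 and 8]{Sch}.

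\smallskip\noindent\textbf{(F1)}
The mixed volume $V(\cdot,\cdot,\cdot)$ and the mixed area measure $S(\cdot,\cdot)$ are symmetric and multilinear. They extend to differences of support functions, with $V(f,g,h)=\frac13\int f\,dS(g,h)$. On support functions they are nonnegative and continuous (weakly so for $S$), and $S_K=S(h_K,h_K)$. The measure $S(g,h)$ vanishes on every open set on which $g$ vanishes.

\smallskip\noindent\textbf{(F2)}
For convex bodies $K$ and $K'$,
\[
\frac13\int h_{K'}\,dS_K\geq V(K')^{1/3}V(K)^{2/3},
\]
with equality only if they are homothetic. A convex body is determined up to translation by its surface area measure.

\smallskip\noindent\textbf{(F3)}
If $L$ is a convex body and $f$ is a difference of support functions, then
\[
V(f,h_L,h_L)^2\geq V(f,f,h_L)\,V(L).
\]
When $f$ is smooth and $L$ is smooth with positive curvature, this is Minkowski's quadratic inequality applied to the support function $f+Ch_L$, with $C$ large. The general case follows by approximation. In Hilbert's formulation, it says that the form $V(\cdot,\cdot,h_L)$ has only one positive direction.

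\smallskip\noindent\textbf{(F4)}
(Aleksandrov's lemma.) Let $K$ be a convex body and $f\in C(\Sp)$. The volume of the Wulff shape
\[
\{x:x\cdot\xi\leq h_K(\xi)+\varepsilon f(\xi)\mbox{ for all }\xi\in\Sp\}
\]
has derivative $\int f\,dS_K$ at $\varepsilon=0$.

\smallskip\noindent\textbf{(F5)}
Let $K$ be a convex body and $t>0$. If $S_K\leq t\mu$, then $K$ is strictly convex. If $S_K=t\mu$ on an open set, then $h_K$ is smooth there and $\det(\nabla^2h_K+h_KI)=t$.

These statements follow from two theorems, for which see \cite{Fi}. A convex function of two variables whose Monge--Amp\`ere measure is bounded below by a positive multiple of Lebesgue measure is strictly convex (Aleksandrov). A strictly convex generalized solution with smooth positive right-hand side is smooth (Pogorelov, Caffarelli).

For the first statement, note that a Borel set $U\subset\partial K$ with spherical image $\omega$ satisfies $\Ha(U)\leq S_K(\omega)\leq t\mu(\omega)$. So Aleksandrov's theorem applies to the local graphs of $\partial K$. For the second, both theorems apply to the restriction of $h_K$ to a tangent plane of $\Sp$, whose Monge--Amp\`ere measure is locally $t(1+|y|^2)^{-2}dy$.

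\smallskip\noindent\textbf{(F6)}
Suppose that $S_K\leq t\mu$, and that $h_K$ touches from above at $\xi$ a function $h$ which is smooth near $\xi$, with $\nabla^2h+hI>0$. Then $\det(\nabla^2h+hI)\leq t$ at $\xi$. This expresses, in the same chart, that generalized supersolutions are viscosity supersolutions; see \cite[Section 1.3]{Gu}.

\end{document}
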